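\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,esint}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\phix}{{\phi(\cdot)}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Difference quotients and Harnack's inequality]{Difference quotients and Harnack's inequality in generalized Orlicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

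\begin{abstract}
The difference quotient characterization of generalized Orlicz--Sobolev spaces and the regularity theory of the associated minimizers are usually based on a continuity condition for $\phi(x,t)$ in $x$. We replace it by a doubling condition and a Poincar\'e inequality for the measures $\phi(x,t)\,dx$. We prove that these two conditions are necessary and sufficient for the weak Harnack inequality together with the natural capacity bound. They imply density of smooth functions, and H\"older continuity, Harnack's inequality and higher integrability for quasiminimizers. Both follow from a one-ball estimate for the smoothed difference quotient. In particular, the De Giorgi theory holds for every variable exponent that satisfies the Muckenhoupt condition, continuous or not.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Bourgain, Brezis and Mironescu \cite{BBM}, the space $W^{1,p}$ can be recognized from the small-scale behavior of difference quotients. Translations are in general unbounded on a generalized Orlicz space $L^\phix$, whose modular is $\int\phi(x,|f|)\,dx$. For this reason Ferreira, H\"ast\"o and Ribeiro \cite{FHR}, following \cite{DH,HR}, used the smoothed difference quotient $\frac1rM^\#_{B(x,r)}f$ and the functionals
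\[
\varrho^\epsilon_{\#,U}(f):=\int_0^\infty\!\int_{U_r}\phi\big(x,\tfrac1rM^\#_{B(x,r)}f\big)\,dx\,\psi_\epsilon(r)\,dr,
\qquad M^\#_Bf:=\fint_B|f-f_B|\,dy .
\]
Here $U_r:=\{x\in U:\dist(x,\partial U)>r\}$, and the $\psi_\epsilon$ are probability densities on $(0,\infty)$ with $\int_\gamma^\infty\psi_\epsilon\,dr\to0$ as $\epsilon\to0^+$ for each $\gamma>0$. They proved that these functionals characterize the Sobolev space and converge to $\int_U\phi(x,c_n|\nabla f|)\,dx$, where $c_n:=\fint_{B(0,1)}|x_1|\,dx$. Related results are in \cite{YYY} and, under hypotheses on the maximal operator, in \cite{Dai}.

The local assumptions of \cite{FHR} are called (A0) and (A1). The first says that $\phi(x,1)\approx1$, and so excludes weights. The second compares $\phi(x,t)$ with $\phi(y,t)$ for all $x,y$ in a small ball. For variable exponents, $\phi=t^{p(x)}$, it amounts to $\log$-H\"older continuity. For the double phase function $\phi=t^p+a(x)t^q$ it holds if $a\in C^{0,\alpha}$ and $q/p\le1+\alpha/n$. The same conditions underlie the regularity theory of minimizers; see \cite{Alk,BCM} for the two model cases and \cite{HHT,HH} for general $\phi$.

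In the weighted case, $\phi=w(x)t^p$, no pointwise condition is needed. Fabes, Kenig and Serapioni \cite{FKS} proved regularity for Muckenhoupt weights, and it is now known that doubling and a Poincar\'e inequality suffice \cite{HKM,KS,KZ}. Recently, Adamadze, Diening, Kopaliani and Ok \cite{ADKO} proved H\"older continuity for the double phase model under the Muckenhoupt condition
\begin{equation}\label{muck}
\|\chi_B\|_{\phix}\,\|\chi_B\|_{\phi^*(\cdot)}\le C\,|B|\quad\text{for all balls }B;
\end{equation}
see \cite{NT} for multi-phase energies. Their method rests on a Jensen inequality that fails for non-constant exponents. They point out that no regularity result was available for variable exponents under a Muckenhoupt condition, and that a generalized Orlicz theory containing all weighted spaces was still out of reach.

In this paper we give such a theory for the local problem. It goes beyond the results above in three ways:
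\begin{enumerate}
\item neither (A0), (A1), a Muckenhoupt condition nor a special form of $\phi$ is assumed;
\item the conditions that replace them are necessary as well as sufficient;
\item they follow from a one-ball estimate for the smoothed difference quotient, which also yields the formula of \cite{FHR}.
\end{enumerate}

\medskip
We now state the results. The growth assumptions \eqref{growth} and \eqref{loc} on $\phi\in\Phi(\Omega)$, and the definitions of quasi- and superminimizers, are given in the next section. Let $\Omega\subset\R^n$ be open and put
\[
\mu_t(A):=\int_A\phi(x,t)\,dx,\qquad \E(f,A):=\int_A\phi(x,|\nabla f|)\,dx .
\]
Throughout, $r$ denotes the radius of the ball $B$. We fix a threshold $\sigma\ge0$, below which nothing is assumed about $\phi$. A pair $(B,t)$ is \emph{$K$-admissible} if
\[
KB\subset\subset\Omega,\qquad t>K\sigma,\qquad \mu_t(B)\le1/K .
\]
The ball $B$ is \emph{$(\theta,t)$-steep} for $f$ if, for some $a\in\R$, both
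\[
B\cap\{f\le a\}\quad\text{and}\quad B\cap\{f\ge a+tr\}
\]
have $\mu_t$-measure at least $\theta\mu_t(B)$. Thus the difference quotients of $f$ in $B$ are at least $t/2$ for a definite proportion of the pairs of points.

In each of the following four conditions, $K\ge2$ and the conclusion is required for all $K$-admissible pairs $(B,t)$.
\begin{itemize}
\item[(D)] There is $K$ such that $\mu_t(2B)\le K\mu_t(B)$.
\item[(P)] For each $\theta\in(0,1)$ there is $K$ such that $\mu_t(B)\le K\E(f,KB)$ whenever $f\in W^{1,\phix}(KB)$ and $B$ is $(\theta,t)$-steep for $f$.
\item[(WH)] For each $\theta\in(0,1)$ there is $K$ such that every superminimizer $w\ge0$ in $KB$ with $\mu_t(B\cap\{w\ge tr\})\ge\theta\mu_t(B)$ satisfies $w\ge tr/K$ a.e.\ in $B$.
\item[(Cap)] For each $\kappa>1$ there is $K\ge\kappa$ such that $\mu_t(\kappa B)\le K\E(f,\kappa B)$ whenever $f\in W^{1,\phix}(\Omega)$ vanishes outside $\kappa B$ and $f\ge tr$ in $B$.
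\end{itemize}
Condition (P) is a weak Poincar\'e inequality, and (WH) is the weak Harnack inequality in its measure-to-pointwise form. Condition (Cap) says that a linear cut-off function has, up to a constant, the least possible energy, and that this energy is comparable to $\mu_t(\kappa B)$.

\begin{theorem}\label{thm:char}
Let $\phi\in\Phi(\Omega)$ satisfy \eqref{growth} and \eqref{loc}. Then
\[
\mathrm{(D)}\text{ and }\mathrm{(P)}\quad\Longleftrightarrow\quad\mathrm{(WH)}\text{ and }\mathrm{(Cap)}.
\]
\end{theorem}

\begin{theorem}\label{thm:reg}
Let $\phi\in\Phi(\Omega)$ satisfy \eqref{growth}, \eqref{loc}, \textup{(D)} and \textup{(P)}.
\begin{enumerate}
\item[(i)] Smooth functions are dense in $W^{1,\phix}(\Omega)$. Every $f\in W^{1,\phix}_\loc(\Omega)$ satisfies locally, outside a null set,
\begin{equation}\label{hajlasz}
|f(x)-f(y)|\le|x-y|\,(g(x)+g(y))\quad\text{with some }g\in L^\phix .
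\end{equation}
\item[(ii)] Every $Q$-quasiminimizer $u$ in $\Omega$ is locally H\"older continuous. For each $U\subset\subset\Omega$ there is $r_0>0$ such that, if $B=B(x_0,r)$, $x_0\in U$ and $\rho\le r\le r_0$, then
\begin{gather}
\osc_{B(x_0,\rho)}u\le C\Big(\frac\rho r\Big)^\alpha\Big(\osc_Bu+\sigma r\Big),\label{holder}\\
\sup_Bu\le C\Big(\inf_Bu+\sigma r\Big)\qquad\text{if }u\ge0\text{ in }\Omega,\label{harnack}\\
\int_B\phi(x,|\nabla u|)\,|\nabla u|^\delta\,dx\le C\,t^\delta\mu_t(4B),\qquad t:=\sigma+\frac1r\osc_{4B}u .\label{meyers}
\end{gather}
The positive constants $C,\alpha,\delta$ depend only on $n$, $Q$ and the constants in \eqref{growth}, \textup{(D)} and \textup{(P)}. Only $r_0$ depends on $u$.
\end{enumerate}
\end{theorem}

The link with \cite{FHR} is the following condition.
\begin{itemize}
\item[(Q)] There is $K\ge2$ such that, if $KB\subset\subset\Omega$, $f\in W^{1,1}(KB)$ and $\frac1rM^\#_Bf>K\sigma$, then
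\[
\min\Big\{1,\int_B\phi\big(x,\tfrac1rM^\#_Bf\big)\,dx\Big\}\le K\int_{KB}\phi(x,|\nabla f|)\,dx .
\]
\end{itemize}

\begin{theorem}\label{thm:bbm}
Let $\phi\in\Phi(\Omega)$ satisfy \eqref{growth}, \eqref{loc} and \textup{(Q)}. Then \textup{(D)} and \textup{(P)} hold. Moreover, $f\in L^1_\loc(\Omega)$ has a weak gradient in $L^\phix_\loc(\Omega;\R^n)$ if and only if $\liminf_{\epsilon\to0^+}\varrho^\epsilon_{\#,U}(f)<\infty$ for every open $U\subset\subset\Omega$. In this case
\[
\lim_{\epsilon\to0^+}\varrho^\epsilon_{\#,U}(f)=\int_U\phi(x,c_n|\nabla f|)\,dx .
\]
\end{theorem}

Lemma~\ref{lem:examples} shows that (Q) holds under (A0) and (A1), for $A_p$ weights, and for the double phase functions of \cite{ADKO}. It also gives the next result, which settles the variable exponent case raised in \cite{ADKO}.

\begin{corollary}\label{cor:px}
Let $p(\cdot)$ be measurable with $1<\inf p\le\sup p<\infty$, and assume that
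\[
\|\chi_B\|_{p(\cdot)}\|\chi_B\|_{p'(\cdot)}\le C|B|\quad\text{for all balls }B\subset\Omega .
\]
Then every quasiminimizer $u$ of $\int_\Omega|\nabla u|^{p(x)}dx$ is locally H\"older continuous, satisfies \eqref{harnack} with $\sigma=2$, and has $|\nabla u|^{p(\cdot)+\delta}\in L^1_\loc(\Omega)$ for some $\delta>0$.
\end{corollary}

The hypothesis holds whenever the maximal operator is bounded on $L^{p(\cdot)}$. Such exponents may be discontinuous \cite{Ler}.

\begin{remark}
Theorem~\ref{thm:char} is in the spirit of the theorems of Grigor'yan \cite{Gri} and Saloff-Coste \cite{SC} on the heat equation. The analytic core of our proof is Proposition~\ref{prop:key}, a generalized Orlicz version of the self-improvement theorem of Keith and Zhong \cite{KZ}. The idea of averaging Lipschitz truncations over many levels is theirs; see also \cite{KLVZ}.

Compared with the weighted case there are two new difficulties. First, doubling and the Poincar\'e inequality are available only when $\mu_t(B)$ is small. Second, the measures $\mu_t$ for distant values of $t$ are not comparable, and we do not assume that they are $A_\infty$ weights. Hence De Giorgi's counting of level sets is not available. We count disjoint balls instead (Proposition~\ref{prop:WH}).
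\end{remark}

\begin{remark}
All our results are local. They do not include the weaker versions of (A1) that are adapted to bounded or H\"older continuous functions \cite{BCM,HHL,HO}.
\end{remark}

\section{Preliminaries}

Subsections~\ref{sub:not} and~\ref{sub:phi} fix the notation and the function spaces. In Subsection~\ref{sub:ass} we record the consequences of (D), derive (D) and (P) from (Q), and verify (Q) in examples.

\subsection{Notation}\label{sub:not}

The ball $\kappa B$ is concentric with $B$ and has radius $\kappa r$. The letters $c,C$ denote positive constants that may change from line to line, and $a\lesssim b$ means $a\le Cb$. Suprema, infima and oscillations of measurable functions are essential ones.

By \emph{Vitali's lemma} we mean that any family of balls of bounded radii has a countable disjoint subfamily whose $5$-fold dilates cover the union of the family. A real Lipschitz function on a subset of $\R^n$ extends to $\R^n$ with the same constant. Two Sobolev functions have the same gradient a.e.\ on the set where they agree.

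\subsection{\texorpdfstring{$\Phi$}{Phi}-functions and generalized Orlicz spaces}\label{sub:phi}

We write $\phi\in\Phi(\Omega)$ if $\phi:\Omega\times[0,\infty)\to[0,\infty)$ is measurable in $x$, convex in $t$, and $\phi(x,0)=0<\phi(x,t)$ for $t>0$. The conjugate function is $\phi^*(x,s):=\sup_{t\ge0}(st-\phi(x,t))$. We always assume that there are $1<p\le q$ and $L\ge1$ with
\begin{equation}\label{growth}
L^{-1}\lambda^p\phi(x,t)\le\phi(x,\lambda t)\le L\lambda^q\phi(x,t)\qquad(x\in\Omega,\ t\ge0,\ \lambda\ge1),
\end{equation}
and that
\begin{equation}\label{loc}
\phi(\cdot,1),\ \phi^*(\cdot,1)\in L^1_\loc(\Omega).
\end{equation}
The two inequalities in \eqref{growth} are (aInc) and (aDec) of \cite{FHR}. They pass to the measures $\mu_t$, and we use them without comment. Convexity gives $\lambda\mu_t\le\mu_{\lambda t}$ for $\lambda\ge1$. For $B\subset\subset\Omega$, the map $t\mapsto\mu_t(B)$ is an increasing homeomorphism of $[0,\infty)$.

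The space $L^\phix(U)$ consists of the measurable $f$ with $\int_U\phi(x,|f|)\,dx<\infty$, with the Luxemburg norm $\|\cdot\|_\phix$. By \eqref{growth} it is reflexive, and modular convergence is equivalent to norm convergence \cite[Chapter~3]{HH}. By \eqref{loc} it embeds in $L^1(U)$ if $U\subset\subset\Omega$. The space $W^{1,\phix}(U)$ consists of the $f\in W^{1,1}_\loc(U)$ with $f,|\nabla f|\in L^\phix(U)$.

A function $u\in W^{1,\phix}_\loc(U)$ is a \emph{$Q$-quasiminimizer} in $U$ if
\[
\E(u,\{\zeta\ne0\})\le Q\,\E(u+\zeta,\{\zeta\ne0\})
\]
for all $\zeta\in W^{1,\phix}(U)$ with compact support. If this is required only for $\zeta\ge0$, or only for $\zeta\le0$, then $u$ is a \emph{quasisuperminimizer} or a \emph{quasisubminimizer}, respectively. A \emph{superminimizer} is a quasisuperminimizer with $Q=1$.

\subsection{Main assumptions}\label{sub:ass}

Each of the conditions in the introduction remains true if $K$ is increased. We denote the constant in (D) by $K_0$. The \emph{data} are $n,p,q,L,Q$ and the constants in the conditions that are being assumed.

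We use the following convention. In a statement, \emph{admissible} means $K$-admissible for some $K$ that depends only on the data and on the parameters named in that statement. In each proof this $K$ is chosen last. The next lemma guarantees that the other pairs that occur are then admissible too.

\begin{lemma}\label{lem:doubling}
Assume \textup{(D)}, let $d:=\log_2K_0$, and let $\kappa,K'\ge1$. If $(B,t)$ is admissible and $B'\subset\kappa B$ is a ball of radius $\rho$, then
\[
\mu_t(\kappa B)\le C\mu_t(B),\qquad \mu_t(B')\ge c\,(\rho/r)^d\mu_t(B),
\]
where $c$ and $C$ depend only on $\kappa$ and $K_0$. Moreover, $(B',t')$ is $K'$-admissible for $t/\kappa\le t'\le\kappa t$.
\end{lemma}

\begin{proof}
Fix $m$ with $2^m\ge5\kappa$. If $K$ is large, we may apply (D) $m$ times and obtain $\mu_t(2^mB)\le K_0^m\mu_t(B)\le K_0^m/K$. This gives the first and the last claim. It also shows that every ball in $5\kappa B$ forms a $K_0$-admissible pair with $t$. For the second claim, apply (D) to $B',2B',4B',\dots$ until the radius exceeds $2\kappa r$. The last ball contains $B$ and lies in $5\kappa B$.
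\end{proof}

\begin{lemma}\label{lem:Q}
Condition \textup{(Q)} implies \textup{(D)} and \textup{(P)}.
\end{lemma}

\begin{proof}
Let $K_1$ be the constant in (Q), and let $(B,t)$ be admissible with $B=B(x_0,r)$. Choose $C=C(n)$ so that $f(x):=Ct\,(r-|x-x_0|)_+$ satisfies $M^\#_{2B}f=2rt$. By (Q), $\min\{1,\mu_t(2B)\}\lesssim\mu_t(B)$. Since $\mu_t(B)$ is small, (D) follows.

Now let $B$ be $(\theta,t)$-steep for $f$. Then $|f-f_B|\ge tr/2$ on a set $A\subset B$ with $\mu_t(A)\ge\theta\mu_t(B)$. At a Lebesgue point $x\in B$, telescoping gives
\[
|f(x)-f_B|\le C\sum_{i\ge0}M^\#_{B(x,2^{1-i}r)}f .
\]
Hence a.e.\ $x\in A$ is the center of a ball $B_x$ of radius $\rho\le2r$ with $M^\#_{B_x}f\ge ct\rho$. By (Q) and Lemma~\ref{lem:doubling}, $\mu_t(5K_1B_x)\lesssim\mu_t(B_x)\lesssim\E(f,K_1B_x)$. Vitali's lemma, applied to the balls $K_1B_x$, gives $\mu_t(A)\lesssim\E(f,3K_1B)$.
\end{proof}

Write $\phi_B^+(t)$ and $\phi^-_B(t)$ for the supremum and the infimum of $\phi(\cdot,t)$ over $B$. Assumptions (A0) and (A1) of \cite{FHR} provide $\beta,\sigma>0$ such that $\phi^+_B(\beta t)\le\phi_B^-(t)$ whenever $t\ge\sigma$ and $\phi^-_B(t)<1/|B|$.

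\begin{lemma}\label{lem:examples}
Condition \textup{(Q)} holds in each of the following cases:
\begin{enumerate}
\item[(a)] $\phi$ satisfies \textup{(A0)} and \textup{(A1)};
\item[(b)] $\phi=w(x)t^p$ with $w\in A_p$, and $\sigma=0$;
\item[(c)] $\phi=\frac1pt^p+\frac1qa(x)t^q$ satisfies \eqref{muck} on $\R^n$, and $\sigma=0$;
\item[(d)] $\phi=t^{p(x)}$ with $p(\cdot)$ as in Corollary~\ref{cor:px}, and $\sigma=2$.
\end{enumerate}
Moreover, \textup{(Q)} is preserved under finite sums of $\Phi$-functions.
\end{lemma}

\begin{proof}
The last claim holds because $\min\{1,\cdot\}$ is subadditive. Since $\frac1rM^\#_Bf\le C\fint_B|\nabla f|\,dx$, it suffices in each case to show that
\begin{equation}\label{jensen}
\min\{1,\mu_t(B)\}\lesssim E:=\int_B\phi(x,g)\,dx\qquad\text{if }g\ge0\text{ and }\fint_Bg\,dx\ge t>\sigma .
\end{equation}
We may assume that $E$ is smaller than a given constant.

(a) The function $\phi^-_B(s)/s$ is increasing. Integrating over $\{g\ge t/2\}$, we get $|B|\phi_B^-(t/2)\le E$. Hence $\phi_B^-(t)<1/|B|$, and $\mu_t(B)\le|B|\phi^+_B(t)\lesssim|B|\phi^-_B(t)\lesssim E$.

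(b) This is H\"older's inequality.

(c) By the generalized Jensen inequality of \cite[Section~2]{ADKO}, condition \eqref{muck} implies $\int_R\phi(x,\fint_Rg)\,dx\le C\int_R\phi(x,g)\,dx$ for all cubes $R$ and all $g\ge0$ with $\|g\|_\phix\le1$. Apply this to $g\chi_B$ and the smallest cube containing $B$.

(d) The argument is of a type familiar from work on the maximal operator \cite{Die,ADK}. If $|B|\ge1$, then $E\ge\int_B(g-1)\,dx\ge1$. So let $|B|<1$, define $T>1$ by $\mu_T(B)=1$, and put $S:=1/(T|B|)$. Since $\|\chi_B\|_{p(\cdot)}=1/T$, the hypothesis gives $\|\chi_B\|_{p'(\cdot)}\le C/S$. Thus
\[
\fint_BT^{p(x)}dx=TS,\qquad\fint_BS^{p'(x)}dx\le C\,TS .
\]
Replace $t$ by $\min\{t,T\}$, write $t=T^\lambda$ with $\lambda\in(0,1]$, and put $s:=S^\lambda$. By concavity of the power $\lambda$, we have $\fint_Bt^{p(x)}dx\le ts$ and $\fint_Bs^{p'(x)}dx\le Cts$. For $\epsilon\in(0,1)$, Young's inequality gives
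\[
\epsilon ts\le\fint_B\epsilon sg\,dx\le\frac{E}{|B|}+C\epsilon^{(\sup p)'}ts .
\]
For small $\epsilon$ the last term is absorbed, and so $\mu_t(B)\le|B|ts\lesssim E$.
\end{proof}

\section{Auxiliary results}

In this section we assume (D) and (P). The first result turns the weak inequality (P) into a pointwise bound for the difference quotient, of Haj\l asz type \cite{Haj}, with a majorant in $L^\phix$.

\begin{proposition}\label{prop:key}
Let $(B_0,t)$ be admissible. Let $f\in W^{1,\phix}(\Omega)$ vanish outside $B_0$, with $E:=\E(f,B_0)\le\mu_t(B_0)$. Then there is a measurable function $g$, with values in $\{0\}\cup[t,\infty]$ and vanishing outside $2B_0$, such that
\[
\int_{2B_0}\phi(x,g)\,dx\le CE\qquad\text{and}\qquad|f(x)-f(y)|\le C|x-y|\,(t+g(x)+g(y))
\]
for all $x,y\in3B_0$ outside a null set.
\end{proposition}

\begin{proof}
Let $r_0$ be the radius of $B_0$. Put $C_0:=L(LK_0^2)^{q/p}$ and $\theta:=1/(8C_0K_0^2)$. Let $K_1$ be the constant in (P) for $\theta/2$. Choose $K_2\ge\max\{K_1,K_0^2\}$ so that Lemma~\ref{lem:doubling} holds with $\kappa=5K_1$ for $K_2$-admissible pairs, and put $\epsilon:=1/K_2$.

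We take the admissibility constant of $(B_0,t)$ so large that $K_1E<\epsilon$, that $\mu_t(15B_0)\le\epsilon$, and that $(B,\lambda)$ is $K_2$-admissible whenever $B\subset15B_0$, $\lambda\ge t$ and $\mu_\lambda(B)\le\epsilon$.

\emph{Step 1: the exceptional sets.} Let $\lambda_j:=2^jC_1t$ for $j\ge0$, where $C_1\ge1$ is fixed below. Let $\mathcal F_j$ be the family of balls $B\subset15B_0$ that satisfy $\mu_{\lambda_j}(B)\le\epsilon$ and are $(\theta,\lambda_j)$-steep for $f$. Let $V_j$ be their union, and $v_j:=\mu_{\lambda_j}(V_j)$. For $B\in\mathcal F_j$, (P) gives
\begin{equation}\label{steepball}
\mu_{\lambda_j}(B)\le K_1\E(f,K_1B)\le K_1\mu_t(B_0).
\end{equation}
Hence $\mu_t(B)\lesssim C_1^{-p}\mu_t(B_0)$, and Lemma~\ref{lem:doubling} gives $(r/r_0)^d\lesssim C_1^{-p}$. A steep ball meets $B_0$. So we can fix $C_1$, depending only on the data, such that $5K_1B\subset2B_0$ for all $B\in\mathcal F_j$.

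By Vitali's lemma and Lemma~\ref{lem:doubling}, there are $B_m\in\mathcal F_j$ such that the balls $K_1B_m$ are disjoint and
\begin{equation}\label{vitali}
v_j\lesssim\sum_m\mu_{\lambda_j}(B_m).
\end{equation}
In particular, $v_j\lesssim E$ for all $j$, by \eqref{steepball}.

\emph{Step 2: $f$ is $6\lambda_j$-Lipschitz on $3B_0\setminus V_j$, up to a null set.} Write $\lambda:=\lambda_j$. For a ball $B\subset15B_0$ define $\tau_B\ge t$ by $\mu_{\tau_B}(B)=\epsilon$, and put
\[
\lambda_B:=\min\{\lambda,\tau_B\},\qquad\nu_B:=\mu_{\lambda_B}.
\]
Suppose that $B\not\subset V_j$. Then $B$ is not $(\theta,\lambda_B)$-steep. If $\lambda_B=\lambda$, this holds because $B\notin\mathcal F_j$. If $\lambda_B=\tau_B$, steepness and (P) would give $\epsilon\le K_1E$, which is false.

Let $a$ be the least number with $\nu_B(B\cap\{f\le a\})\ge\theta\nu_B(B)$, and put $I_B:=[a,a+\lambda r]$. Since $B$ is not steep,
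\begin{equation}\label{interval}
\nu_B(B\cap\{f\notin I_B\})\le2\theta\nu_B(B).
\end{equation}

Now let $B'\subset B$ have radius $r/2$, with $B'\not\subset V_j$. Since $B\subset4B'$, two applications of (D) give $\mu_s(B)\le K_0^2\mu_s(B')$ for $t\le s\le\tau_B$. Taking $s=\tau_B$, we find that $\tau_B\le\tau_{B'}\le(LK_0^2)^{1/p}\tau_B$. Thus $\nu_B\le\nu_{B'}\le C_0\nu_B$ as measures, and
\[
\nu_{B'}(B'\cap\{f\notin I_B\})\le2\theta C_0\nu_B(B)\le2\theta C_0K_0^2\nu_{B'}(B')=\tfrac14\nu_{B'}(B').
\]
Together with \eqref{interval} for $B'$, this shows that $I_B\cap I_{B'}\ne\emptyset$.

Almost every $x$ is a point of approximate continuity of $f$ with respect to $\mu_\lambda$. Let $x\in3B_0\setminus V_j$ be such a point. We have $\lambda_{B(x,\rho)}=\lambda$ for small $\rho$, so \eqref{interval} gives $\dist(f(x),I_{B(x,\rho)})\to0$ as $\rho\to0$. The intervals for the radii $\rho,\rho/2,\rho/4,\dots$ form a chain. Hence every point of $I_{B(x,\rho)}$ lies within $2\lambda\rho$ of $f(x)$, for $\rho\le12r_0$. If $y$ is another such point and $\rho:=|x-y|$, then $I_{B(y,\rho)}$ meets $I_{B(x,2\rho)}$. Therefore $|f(x)-f(y)|\le6\lambda\rho$.

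\emph{Step 3: $\sum_jv_j\lesssim E$.} By Step 2 there are $6\lambda_i$-Lipschitz functions $f_i$ on $\R^n$ with $f_i=f$ a.e.\ in $3B_0\setminus V_i$. Fix $j\ge0$ and an integer $k\ge1$. In this step the index $i$ runs over $j+k\le i<j+2k$, and constants do not depend on $k$ unless this is indicated. Put
\[
h:=\frac1k\sum_if_i,\qquad W:=\bigcup_iV_i .
\]
Then $h=f$ a.e.\ in $3B_0\setminus W$. In $3B_0\setminus V_i$ we have $\nabla f_i=\nabla f$ and $|\nabla f|\le6\lambda_i$ a.e. Also, $\sum_i\lambda_i\chi_{V_i}\le2\max_i\lambda_i\chi_{V_i}$. Hence, a.e.\ in $3B_0$,
\begin{equation}\label{average}
\phi(x,|\nabla h|)\lesssim\phi(x,|\nabla f|)\chi_{\{|\nabla f|\le6\lambda_{j+2k}\}}+k^{-p}\sum_i\phi(x,\lambda_i)\chi_{V_i}.
\end{equation}

Let $B\in\mathcal F_j$. If $\mu_{\lambda_j}(B\cap W)\ge\frac\theta2\mu_{\lambda_j}(B)$, then $\mu_{\lambda_j}(B)\lesssim2^{-kp}\sum_i\mu_{\lambda_i}(B\cap V_i)$. Otherwise $B$ is $(\theta/2,\lambda_j)$-steep for $h$, and we apply (P) to $h$ and use \eqref{average}. In both cases
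\[
\mu_{\lambda_j}(B)\lesssim k^{-p}\sum_i\mu_{\lambda_i}(K_1B\cap V_i)+\E\big(f,K_1B\cap\{|\nabla f|\le6\lambda_{j+2k}\}\big).
\]
For $c\in(0,1)$, the set $\{|\nabla f|\le c\lambda_j\}$ contributes at most $c\mu_{\lambda_j}(K_1B)\lesssim c\mu_{\lambda_j}(B)$ to the last term. We fix $c$ small and absorb this contribution. Then \eqref{vitali} yields
\[
v_j\le Ck^{-p}\sum_{i=j+k}^{j+2k-1}v_i+C\,\E\big(f,\{c\lambda_j<|\nabla f|\le6\lambda_{j+2k}\}\big).
\]
Sum over $0\le j\le J$ and use $v_i\lesssim E$ for the indices $J<i<J+2k$. We obtain
\[
\sum_{j=0}^Jv_j\le Ck^{1-p}\sum_{j=0}^Jv_j+C(k)E .
\]
Since $p>1$, we can fix $k$ with $Ck^{1-p}\le\frac12$. Letting $J\to\infty$ proves the claim.

Finally, put $g:=\sup_j\lambda_j\chi_{V_j}$. Then $\int\phi(x,g)\,dx\le\sum_jv_j\lesssim E$. Given $x$ and $y$, apply Step 2 with the least $j$ such that $\lambda_j>\max\{g(x),g(y)\}$.
\end{proof}

The next lemma is a Sobolev inequality in the form needed for De Giorgi's iteration.

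\begin{lemma}\label{lem:sobolev}
Let $(B,t)$ be admissible, let $f\in W^{1,\phix}(\Omega)$ vanish outside $B$, and let $0<Y\le1$. If $\E(f,B)+\mu_t(\{f\ne0\})\le Y\mu_t(B)$, then
\[
\int_B\phi\big(x,\tfrac1r|f|\big)\,dx\le C\,Y^{1+p/d}\mu_t(B).
\]
\end{lemma}

\begin{proof}
Take $g$ from Proposition~\ref{prop:key} and put $Z:=\{f\ne0\}\cup\{g\ne0\}\subset2B$. Since $g\ge t$ where $g\ne0$, we have $\mu_t(Z)\lesssim Y\mu_t(B)$.

We claim that for $x\in B$ there is a set of positive measure of points $y\in3B\setminus Z$ with $|x-y|\lesssim Y^{1/d}r$. Let $C'$ be large. If $C'Y^{1/d}\le1$, then $\mu_t(B(x,C'Y^{1/d}r))>\mu_t(Z)$ by Lemma~\ref{lem:doubling}. Otherwise we take $y\in3B\setminus2B$.

It follows that $|f|/r\lesssim Y^{1/d}(t+g)$ a.e.\ in $B$. Apply $\phi(x,\cdot)$ and integrate over $\{f\ne0\}$.
\end{proof}

The last two lemmas of this section concern functions $f\in W^{1,\phix}(2\kappa B)$ such that
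\begin{equation}\label{bounded}
|f|\le\Lambda tr\ \text{ in }2\kappa B,\qquad\E(f,2\kappa B)\le\Lambda\mu_t(B),
\end{equation}
where $\kappa,\Lambda\ge1$. Let $(B,t)$ be admissible, and let $\eta$ be a cut-off function between $\kappa B$ and $2\kappa B$. Proposition~\ref{prop:key} applies to $\eta f$ and the pair $(2\kappa B,Ct)$, for a large $C=C(\kappa,\Lambda)$. After adding $t$ to the resulting function and multiplying by a constant, we obtain $g$ such that
\begin{equation}\label{localg}
\int_{\kappa B}\phi(x,g)\,dx\le C(\kappa,\Lambda)\mu_t(B),\qquad|f(x)-f(y)|\le|x-y|(g(x)+g(y))
\end{equation}
for $x,y\in\kappa B$ outside a null set.

First we show that a steep function of bounded energy cannot make its whole transition on a small set.

\begin{lemma}\label{lem:moderate}
Let $\theta\in(0,1)$, let $\kappa$ be the constant in \textup{(P)} for $\theta/2$, and let $\Lambda\ge1$. There is $M\ge2$ with the following property. If $(B,t)$ is admissible, $f$ satisfies \eqref{bounded}, and $B$ is $(\theta,t)$-steep for $f$, then
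\[
\mu_t(B)\le M\,\E\big(f,\kappa B\cap\{t/M<|\nabla f|\le Mt\}\big).
\]
\end{lemma}

\begin{proof}
Take $g$ from \eqref{localg} and put $Z_j:=\kappa B\cap\{g>2^jt\}$. By convexity,
\[
\sum_{j\ge1}\mu_{2^jt}(Z_j)\le2\int_{\kappa B}\phi(x,g)\,dx\lesssim\mu_t(B).
\]
Given $k$, we can therefore choose $1\le j\le k$ with $\mu_t(Z_j)\le\mu_{2^jt}(Z_j)\lesssim k^{-1}\mu_t(B)$. Let $h$ be a $2^{j+1}t$-Lipschitz function that equals $f$ a.e.\ in $\kappa B\setminus Z_j$. If $k$ is large, then $B$ is $(\theta/2,t)$-steep for $h$, and (P) gives
\[
\mu_t(B)\le\kappa\E(h,\kappa B)\le\kappa\E\big(f,\kappa B\cap\{|\nabla f|\le2^{k+1}t\}\big)+Ck^{-1}\mu_t(B).
\]
Fix $k$ so that the last term is absorbed. The set $\{|\nabla f|\le t/M\}$ contributes at most $\kappa M^{-1}\mu_t(\kappa B)$, which is absorbed for large $M$.
\end{proof}

The second lemma is a variant of the clustering lemma of DiBenedetto, Gianazza and Vespri \cite{DGV}. Its conclusion is stated for the measure $\mu_s$ that belongs to the small ball.

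\begin{lemma}\label{lem:cluster}
Let $\kappa,\Lambda\ge1$ and $\theta,\vartheta\in(0,1)$. There is $\delta\in(0,\frac12)$ with the following property. Suppose that $(B,t)$ is admissible, $f$ satisfies \eqref{bounded}, and $A\subset\frac12\kappa B$ has $\mu_t(A)\ge\theta\mu_t(B)$. Then there is $x\in A$ such that, with $B':=B(x,\delta r)$ and $s:=t/\delta$,
\[
\mu_s\big(B'\cap\{|f-f(x)|>tr/8\}\big)\le\vartheta\mu_s(B').
\]
\end{lemma}

\begin{proof}
Take $g$ from \eqref{localg} and put $Z:=\kappa B\cap\{g>s/16\}$. Then $\mu_s(Z)\lesssim\mu_t(B)$, with a constant independent of $\delta$. Let $X$ be the set of $x\in\frac12\kappa B$ such that $\mu_s(Z\cap B(x,\delta r))>\vartheta\mu_s(B(x,\delta r))$. By Vitali's lemma and (D), $\mu_s(X)\le K_0^3\vartheta^{-1}\mu_s(Z)$. Therefore
\[
\mu_t(X\cup Z)\le\delta\mu_s(X\cup Z)\le C\delta\vartheta^{-1}\mu_t(B)<\theta\mu_t(B)
\]
if $\delta$ is small. Choose $x\in A\setminus(X\cup Z)$ outside the null set of \eqref{localg}. For a.e.\ $y\in B'\setminus Z$ we have $|f(y)-f(x)|\le\delta rs/8=tr/8$.
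\end{proof}

\section{Main results}

Theorem~\ref{thm:char} follows from Propositions~\ref{prop:WH} and~\ref{prop:converse}, and Theorem~\ref{thm:reg} from Propositions~\ref{prop:density}--\ref{prop:meyers}. Theorem~\ref{thm:bbm} is proved at the end of the section.

We start with the Caccioppoli inequality, which needs only \eqref{growth}. Let $B_\rho\subset B_R$ be concentric balls, let $u$ be a quasisubminimizer in a neighborhood of $\overline{B_R}$, and put $v:=(u-a)_+$. Then
\begin{equation}\label{cacc}
\E(v,B_\rho)\le C\int_{B_R}\phi\Big(x,\frac{v}{R-\rho}\Big)\,dx .
\end{equation}
Indeed, let $\rho\le s<s'\le R$ and test with $\zeta=-\eta v$, where $\eta$ is a cut-off function between $B_s$ and $B_{s'}$. This gives
\[
\E(v,B_s)\le C\E(v,B_{s'}\setminus B_s)+C\Big(\frac{R-\rho}{s'-s}\Big)^q\int_{B_R}\phi\Big(x,\frac v{R-\rho}\Big)\,dx .
\]
Add $C\E(v,B_s)$ to both sides and apply the iteration lemma \cite[Lemma~6.1]{Giu}.

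\begin{lemma}\label{lem:sup}
Assume \textup{(D)} and \textup{(P)}. There is $\delta_0\in(0,1)$ with the following property. If $(B,t)$ is admissible, $u$ is a $Q$-quasisubminimizer in $2B$, and
\[
\int_B\phi\big(x,\tfrac1r(u-a)_+\big)\,dx\le\delta_0\mu_t(B),
\]
then $u\le a+tr$ a.e.\ in $\frac12B$.
\end{lemma}

\begin{proof}
For $i\ge0$ put $u_i:=(u-a-(1-2^{-i})tr)_+$, $B_i:=\frac12(1+2^{-i})B$ and
\[
Y_i:=\frac1{\mu_t(B)}\int_{B_i}\phi\big(x,\tfrac1ru_i\big)\,dx .
\]
Let $\eta$ be a cut-off function between $B_{i+1}$ and the ball halfway between $B_{i+1}$ and $B_i$, and put $f:=\eta u_{i+1}$. We have $u_i\ge2^{-i-1}tr$ where $f\ne0$. This and \eqref{cacc} give
\[
\E(f,B)+\mu_t(\{f\ne0\})\le C2^{iq}Y_i\,\mu_t(B).
\]
Put $\gamma:=p/d$. By Lemma~\ref{lem:sobolev}, $Y_{i+1}\le C'(2^{iq}Y_i)^{1+\gamma}$ as long as $C2^{iq}Y_i\le1$. If $\delta_0$ is small, induction gives $Y_i\le\delta_02^{-iq(1+\gamma)/\gamma}$ for all $i$. Thus $Y_i\to0$.
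\end{proof}

\begin{proposition}\label{prop:WH}
Assume \textup{(D)} and \textup{(P)}. Then \textup{(Cap)} holds, and \textup{(WH)} holds for $Q$-quasisuperminimizers, with $K$ depending also on $Q$.
\end{proposition}

\begin{proof}
Let $f$ be as in (Cap). Then $f\ge tr$ in $B$, and $f=0$ in a ball of radius $\kappa r/2$ contained in $2\kappa B$. By Lemma~\ref{lem:doubling}, $2\kappa B$ is $(\theta,t/(2\kappa))$-steep for $f$ with some $\theta=\theta(\kappa)$. So (Cap) follows from (P).

Now let $w\ge0$ be a quasisuperminimizer in $KB$ with $\mu_t(B\cap\{w\ge tr\})\ge\theta\mu_t(B)$. We put
\[
t_i:=8^{-i}t,\qquad H_i:=t_ir,\qquad0\le i\le J .
\]
All constants below are independent of $i$ and $J$. We fix $J$ at the end, and then $K$. By \eqref{cacc} applied to $-w$, for each fixed $\kappa$ the function $\min\{w,2H_i\}$ satisfies \eqref{bounded} at the level $t_i$ with $\Lambda=\Lambda(\kappa)$. Fix $\vartheta>0$ with $\vartheta<K_0^{-2}$ and $L8^q\vartheta\le\delta_0$.

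\emph{Step 1: from a set to a ball.} Suppose that $A\subset\frac12\kappa B\cap\{w\ge H_i/2\}$ and $\mu_{t_i}(A)\ge\theta'\mu_{t_i}(B)$. Lemma~\ref{lem:cluster} gives $\delta=\delta(\kappa,\theta')$ and $x_i\in A$ such that, with $B_i:=B(x_i,\delta r)$ and $s_i:=t_i/\delta$,
\begin{equation}\label{almostconst}
\big|\min\{w,2H_i\}-\min\{w(x_i),2H_i\}\big|\le H_i/8
\end{equation}
in $B_i$, except on a set of $\mu_{s_i}$-measure at most $\vartheta\mu_{s_i}(B_i)$. Outside this set, $w\ge3H_i/8$. Since $w\ge0$,
\[
\int_{B_i}\phi\Big(x,\frac{(3H_i/8-w)_+}{\delta r}\Big)\,dx\le\vartheta\mu_{s_i}(B_i)\le\delta_0\mu_{s_i/8}(B_i).
\]
Lemma~\ref{lem:sup}, applied to $-w$ and the pair $(B_i,s_i/8)$, yields
\begin{equation}\label{positive}
w\ge H_i/4\quad\text{a.e.\ in }\tfrac12B_i .
\end{equation}

We use this first with $i=0$, $\kappa=2$ and $A=B\cap\{w\ge H_0\}$. It gives a ball in $2B$, of radius comparable to $r$, in which $w\ge H_0/4$. By Lemma~\ref{lem:doubling} there is $\theta_1>0$ such that
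\begin{equation}\label{upper}
\mu_{t_i}(2B\cap\{w\ge H_i\})\ge\theta_1\mu_{t_i}(2B),\qquad1\le i\le J .
\end{equation}

\emph{Step 2: a good level.} Suppose that, for some $1\le i\le J$,
\begin{equation}\label{good}
\mu_{t_i}(2B\cap\{w<H_i/2\})\le\vartheta\mu_{t_i}(2B).
\end{equation}
Then
\[
\int_{2B}\phi\Big(x,\frac{(H_i/2-w)_+}{2r}\Big)\,dx\le\vartheta\mu_{t_i}(2B)\le\delta_0\mu_{t_i/8}(2B).
\]
Lemma~\ref{lem:sup} gives $w\ge H_i/4\ge8^{-J}tr/4$ a.e.\ in $B$, as desired. It remains to bound $J$ under the assumption that \eqref{good} fails for all $1\le i\le J$.

\emph{Step 3: counting balls.} Put $f_i:=4\min\{(w-H_i/2)_+,H_i/2\}$. By \eqref{upper} and the failure of \eqref{good}, the ball $2B$ is $(\theta_2,t_i)$-steep for $f_i$, where $\theta_2:=\min\{\theta_1,\vartheta\}$. Let $\kappa_1$ be the dilation constant of Lemma~\ref{lem:moderate} for $\theta_2$. By \eqref{cacc}, $f_i$ satisfies \eqref{bounded} for the pair $(2B,t_i)$ and $\kappa=\kappa_1$. The gradient of $f_i$ vanishes a.e.\ outside $\{H_i/2<w<H_i\}$. Hence, by Lemma~\ref{lem:moderate}, the set
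\[
A_i:=2\kappa_1B\cap\{H_i/2<w<H_i\}
\]
satisfies $\mu_{t_i}(2B)\le M\mu_{Mt_i}(A_i)$. Thus $\mu_{t_i}(A_i)\ge\theta_3\mu_{t_i}(B)$ for some $\theta_3>0$. Step 1, with $\kappa=4\kappa_1$, now provides points $x_i\in A_i$ and balls $B_i=B(x_i,\delta r)$ that satisfy \eqref{almostconst} and \eqref{positive}. The number $\delta$ is the same for all $1\le i\le J$.

We claim that $|x_i-x_j|\ge\delta r/2$ for $i<j$. Otherwise $\frac12B_i\subset B_j\subset2B_i$, and (D) gives
\[
\mu_{s_j}(\tfrac12B_i)\ge K_0^{-2}\mu_{s_j}(B_j)>\vartheta\mu_{s_j}(B_j).
\]
But $w\ge H_i/4\ge2H_j$ a.e.\ in $\frac12B_i$, whereas $w(x_j)<H_j$. This contradicts \eqref{almostconst} for the index $j$.

The points $x_i$ lie in $2\kappa_1B$, so $J\le C(n)(\kappa_1/\delta)^n$. If we fix $J$ larger than this bound, then \eqref{good} holds for some $i$.
\end{proof}

\begin{proposition}\label{prop:converse}
Conditions \textup{(WH)} and \textup{(Cap)} imply \textup{(D)} and \textup{(P)}.
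\end{proposition}

\begin{proof}
Apply (Cap) with $\kappa=3$ to $f(x):=2t\,(\frac32r-|x-x_0|)_+$, where $x_0$ is the center of $B$. This gives $\mu_t(3B)\lesssim\mu_t(\frac32B)$, which is (D) for the ball $\frac32B$.

To prove (P), fix $\theta$, let $\kappa$ be the corresponding constant in (WH), and put $V:=\kappa B$. We first show the following. If $f\in W^{1,\phix}(V)$ satisfies $0\le f\le tr$ and $\mu_t(B\cap\{f=tr\})\ge\theta\mu_t(B)$, then there is $\hat f\in W^{1,\phix}(V)$ with
\begin{equation}\label{obstacle}
f\le\hat f\le tr,\quad\hat f-f\in W^{1,1}_0(V),\quad\E(\hat f,V)\le\E(f,V),\quad\hat f\ge tr/\kappa\ \text{ in }B .
\end{equation}
Indeed, minimize $\E(w,V)$ over all $w\ge f$ with $w-f\in W^{1,1}_0(V)$. Truncation at $tr$ preserves this class and does not increase the energy. The space $L^\phix(V)$ is reflexive and embeds in $L^1(V)$, and both the class and the energy are convex. So there is a minimizer $\hat f\le tr$. It is a superminimizer in $V$, and (WH) gives the last property in \eqref{obstacle}.

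Now let $B$ be $(\theta,t)$-steep for $f$. Replacing $f$ by $\min\{(f-a)_+,tr\}$, we may assume that $0\le f\le tr$, and that both $B\cap\{f=0\}$ and $B\cap\{f=tr\}$ have $\mu_t$-measure at least $\theta\mu_t(B)$. The function
\[
h:=\min\{\kappa(\hat f-f),tr\}
\]
belongs to $W^{1,1}_0(V)$, equals $tr$ a.e.\ in $B\cap\{f=0\}$, and satisfies $\E(h,V)\lesssim\E(f,V)$. So \eqref{obstacle} applies to $h$ as well. We obtain $\kappa\hat h\in W^{1,1}_0(V)$ with $\kappa\hat h\ge tr$ in $B$. Extend it by zero. Then (Cap) gives $\mu_t(B)\lesssim\E(\hat h,V)\lesssim\E(f,V)$.
\end{proof}

This proves Theorem~\ref{thm:char}. In the next three propositions we assume (D) and (P).

\begin{proposition}\label{prop:density}
Part \textup{(i)} of Theorem~\ref{thm:reg} holds.
\end{proposition}

\begin{proof}
Let $K$ be the admissibility constant of Proposition~\ref{prop:key}, and put $t:=K\sigma+1$. By \eqref{loc}, every point of $\Omega$ is the center of arbitrarily small balls $B_0$ such that $(B_0,t)$ is $K$-admissible. The proposition applies to a small multiple of any $f\in W^{1,\phix}(\Omega)$ that vanishes outside $B_0$. Multiplying a given function by a cut-off function, we obtain \eqref{hajlasz}.

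For such an $f$ and $\lambda\ge t$, let $f_\lambda$ be a $C\lambda$-Lipschitz function on $3B_0$ that equals $f$ a.e.\ in $\{g\le\lambda\}$. It vanishes outside $2B_0$, and $|f_\lambda|+|\nabla f_\lambda|\le C(B_0)g$ a.e.\ in $\{g>\lambda\}$. By dominated convergence, $f_\lambda\to f$ in $W^{1,\phix}(\Omega)$ as $\lambda\to\infty$. By \eqref{loc} and dominated convergence, the mollifications of $f_\lambda$ converge to $f_\lambda$ in $W^{1,\phix}(\Omega)$. A locally finite partition of unity completes the proof.
\end{proof}

\begin{proposition}\label{prop:holder}
Every quasiminimizer $u$ in $\Omega$ has a continuous representative, which satisfies \eqref{holder} and \eqref{harnack}.
\end{proposition}

\begin{proof}
Fix $U\subset\subset U'\subset\subset\Omega$. A ball is called \emph{small} if it is centered in $U'$ and its radius is below a bound that may depend on $u$.

\emph{Step 1: the oscillation is an admissible level.} Let $K$ be at least the admissibility constant of Lemma~\ref{lem:sup}. By \eqref{hajlasz} and compactness, there is $g\ge K\sigma+1$, in $L^\phix$ on a neighborhood of $\overline{U'}$, such that \eqref{hajlasz} holds for $u$ in every small ball $B$. Choose $y\in B$, outside the null set, with $g(y)\le2\essinf_Bg$. Then $|u-u(y)|\le6rg$ a.e.\ in $B$. Define $s>K\sigma$ by
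\[
\delta_0\mu_s(B)=\int_B\phi(x,6g)\,dx .
\]
The right-hand side tends to zero uniformly as $r\to0$. Hence Lemma~\ref{lem:sup} applies to $\pm u$ and gives $\osc_{B/2}u\le2sr$. In particular, $u$ is locally bounded. Applying this to the ball $2KB$, we conclude that for every $K$ and all sufficiently small balls $B$,
\begin{equation}\label{small}
\mu_t(B)\le1/K\qquad\text{whenever}\qquad0<t\le K\Big(\sigma+\frac1r\osc_{KB}u\Big).
\end{equation}

\emph{Step 2: H\"older continuity.} Let $K$ be the constant of Proposition~\ref{prop:WH} for $\theta=\frac12$. For a small ball $B$ put $\omega:=\osc_{KB}u$ and $t:=\omega/(2r)$. If $t>K\sigma$, then $(B,t)$ is $K$-admissible by \eqref{small}. One of the functions $u-\inf_{KB}u$ and $\sup_{KB}u-u$ is at least $tr$ on half of $B$ with respect to $\mu_t$, and so it is at least $tr/K$ in $B$. Whether or not $t>K\sigma$, it follows that
\[
\osc_Bu\le\Big(1-\frac1{2K}\Big)\osc_{KB}u+2K\sigma r .
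\]
Iteration gives \eqref{holder} for small balls, and hence a continuous representative.

\emph{Step 3: Harnack's inequality.} We follow an argument of DiBenedetto \cite{DiB}. Let $u\ge0$. For small balls $B$ we claim that
\begin{equation}\label{expand}
\inf_{2B}u\ge c\inf_Bu-C\sigma r .
\end{equation}
Put $H:=\inf_Bu$. The claim is clear if $H\ge2\osc_{2B}u$ or $H\lesssim\sigma r$. Otherwise $(2B,H/(2r))$ is admissible by \eqref{small}, and \eqref{expand} follows from Proposition~\ref{prop:WH} with $\theta=1/K_0$. Iterating \eqref{expand}, we find $\beta>0$ such that
\begin{equation}\label{power}
\inf_{B(y,R)}u\ge c\,(\rho/R)^\beta\inf_{B(y,\rho)}u-C\sigma R
\end{equation}
whenever $B(y,R)$ is small and $\rho\le R$.

Let $B=B(x_0,r)$ with $x_0\in U$, and assume that $\sup_Bu>0$. Let $y$ maximize $(2r-|y-x_0|)^\beta u(y)$ over $\overline{2B}$, and put $2\rho:=2r-|y-x_0|>0$. Then
\[
\sup_Bu\le(2\rho/r)^\beta u(y),\qquad\sup_{B(y,\rho)}u\le2^\beta u(y).
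\]
By \eqref{holder}, there is $\delta>0$, depending only on the data, such that $u\ge\frac12u(y)-\sigma\rho$ in $B(y,\delta\rho)$. Now \eqref{power} with $R=4r$ gives
\[
\inf_Bu\ge c\,(\rho/r)^\beta u(y)-C\sigma r\ge c\sup_Bu-C\sigma r.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:meyers}
Every quasiminimizer $u$ in $\Omega$ satisfies \eqref{meyers}.
\end{proposition}

\begin{proof}
Let $B=B(x_0,r)$ be small, and let $t$ be as in \eqref{meyers}. We may assume that $t>0$. Put
\[
S(\lambda,R):=\E\big(u,B(x_0,R)\cap\{|\nabla u|>\lambda\}\big).
\]
Let $R\le2r$ and $\lambda\ge C_2t$, where $C_2$ is large and depends only on the data. Let $x\in B(x_0,R)$ be a point of approximate differentiability with $|\nabla u(x)|>\lambda$. Then $\osc_{B(x,\rho)}u>\lambda\rho$ for small $\rho$, whereas $\osc_{B(x,\rho)}u\le\lambda\rho$ for $rt/\lambda\le\rho\le r$. Since $u$ is continuous, there is a ball $B_x=B(x,\rho)$ with $0<\rho\le rt/\lambda$ such that
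\begin{equation}\label{stopping}
\osc_{B_x}u=\lambda\rho,\qquad\osc_{\kappa B_x}u\le\kappa\lambda\rho\quad\text{for }1\le\kappa\le C_2 .
\end{equation}
The pair $(B_x,\lambda)$ is admissible, by \eqref{small} and $\lambda\ge C_2\sigma$.

Put $a:=\inf_{B_x}u$ and $H:=\lambda\rho$. Since $\sup_{B_x}u>a+\frac56H$, the conclusion of Lemma~\ref{lem:sup} fails for the pair $(2B_x,\lambda/12)$ and the constant $a+\frac23H$. Hence, using \eqref{stopping},
\[
\delta_0\mu_{\lambda/12}(2B_x)<\int_{2B_x}\phi\Big(y,\frac{(u-a-\frac23H)_+}{2\rho}\Big)\,dy\le\mu_\lambda\big(2B_x\cap\{u>a+\tfrac23H\}\big).
\]
The same argument for $-u$ applies to $\{u<a+\frac13H\}$. So $2B_x$ is $(\theta,\lambda/6)$-steep for $u$, with $\theta$ depending only on the data.

Let $\kappa$ be the dilation constant of Lemma~\ref{lem:moderate} for this $\theta$, and require $C_2\ge20\kappa$. By \eqref{stopping} and \eqref{cacc}, $\E(u,10\kappa B_x)\lesssim\mu_\lambda(B_x)$, and $u-a$ satisfies \eqref{bounded} for the pair $(2B_x,\lambda/6)$. Lemma~\ref{lem:moderate} therefore gives $M\ge2$ such that
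\[
\E(u,10\kappa B_x)\lesssim\E\big(u,2\kappa B_x\cap\{\lambda/M<|\nabla u|\le M\lambda\}\big).
\]
Apply Vitali's lemma to the balls $2\kappa B_x$. With $R':=R+2\kappa rt/\lambda$ we obtain
\[
S(M\lambda,R)\le S(\lambda,R)\le C\big(S(\lambda/M,R')-S(M\lambda,R')\big)\le C\big(S(\lambda/M,R')-S(M\lambda,R)\big).
\]
Thus $S(M\lambda,R)\le\vartheta S(\lambda/M,R')$, where $\vartheta:=C/(C+1)<1$.

We use this inequality with $\lambda=M^{2j-1}C_2t$ for $j=m,m-1,\dots,1$, starting from $R=r$. The radius grows in total by at most $r$. By \eqref{cacc},
\[
S(M^{2m}C_2t,r)\le\vartheta^m\E(u,2B)\lesssim\vartheta^m\mu_t(4B),\qquad m\ge0 .
\]
Choose $\delta>0$ with $M^{2\delta}\vartheta<1$. Multiplying by $(M^{2m+2}C_2t)^\delta$ and summing over $m$, we bound the integral in \eqref{meyers} over $\{|\nabla u|>C_2t\}$. The rest is at most $(C_2t)^\delta\E(u,B)\lesssim t^\delta\mu_t(4B)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:reg}. Corollary~\ref{cor:px} follows from it and Lemmas~\ref{lem:Q} and~\ref{lem:examples}. We finish with the limit of the smoothed difference quotients.

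\begin{proof}[Proof of Theorem~\ref{thm:bbm}]
The first assertion is Lemma~\ref{lem:Q}. Fix open sets $U\subset\subset U'\subset\subset\Omega$. Put $s_r(x):=\frac1rM^\#_{B(x,r)}f$ for $x\in U_r$, and $s_r:=0$ elsewhere. Let $I(r):=\int_U\phi(x,s_r)\,dx$, so that $\varrho^\epsilon_{\#,U}(f)=\int_0^\infty I\psi_\epsilon\,dr$.

Suppose that $\liminf_\epsilon\varrho^\epsilon_{\#,U}(f)<\infty$. Then $I(r_j)$ is bounded along some sequence $r_j\to0$. Let $G_r$ be a standard mollifier. Since $\nabla G_r$ has mean zero, $|\nabla(G_r*f)|\le Cs_r$ in $U_r$. Hence $\nabla(G_{r_j}*f)$ is eventually bounded in the reflexive space $L^\phix(V;\R^n)$, for each $V\subset\subset U$. A weak limit is the weak gradient of $f$ in $V$.

Conversely, let $\nabla f\in L^\phix_\loc(\Omega;\R^n)$. Sobolev functions are $L^1$-differentiable a.e.\ \cite[Chapter~6]{EG}, and $M^\#_B\ell=c_nr|\nabla\ell|$ for affine $\ell$. So $s_r\to c_n|\nabla f|$ a.e.\ in $U$.

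Let $K$ be the constant in (Q). For small $r$, cover $U$ by balls $B_i$ of radius $r$ such that the balls $2KB_i$ lie in $U'$, have bounded overlap, and satisfy $K\E(f,2KB_i)<1$. Put $t_i:=\frac1{2r}M^\#_{2B_i}f$. Then $s_r\le C_1t_i$ in $B_i$, with $C_1=C_1(n)$. For $\lambda>K\sigma$, let $Z$ be the union of those $2KB_i$ for which $t_i>\lambda$. By (Q),
\[
\int_{\{s_r>C_1\lambda\}}\phi(x,s_r)\,dx\lesssim\sum_{t_i>\lambda}\mu_{t_i}(2B_i)\lesssim\E(f,Z).
\]
The classical Poincar\'e inequality gives $|Z|\lesssim\lambda^{-1}\int_{U'}|\nabla f|\,dx$. Hence the right-hand side tends to zero as $\lambda\to\infty$, uniformly in $r$. On $\{s_r\le C_1\lambda\}$ we have the integrable majorant $\phi(x,C_1\lambda)$. Thus the functions $\phi(\cdot,s_r)$ are uniformly integrable for small $r$, and
\[
\lim_{r\to0^+}I(r)=\int_U\phi(x,c_n|\nabla f|)\,dx .
\]
For $r\ge\gamma>0$ we have $s_r\lesssim\gamma^{-n-1}\|f\|_{L^1(U)}$, so $I$ is bounded on $(0,\infty)$. Since the $\psi_\epsilon$ concentrate at the origin, $\varrho^\epsilon_{\#,U}(f)$ converges to the same limit.
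\end{proof}

\begin{thebibliography}{99}

\bibitem{ADK} D.~Adamadze, L.~Diening and T.~Kopaliani, Maximal operator on variable exponent spaces, arXiv:2502.10313.

\bibitem{ADKO} D.~Adamadze, L.~Diening, T.~Kopaliani and J.~Ok, Double phase meets Muckenhoupt, arXiv:2601.20736.

\bibitem{Alk} Yu.~A.~Alkhutov, The Harnack inequality and the H\"older property of solutions of nonlinear elliptic equations with a nonstandard growth condition, \emph{Differ. Equ.} 33 (1997), 1653--1663.

\bibitem{BCM} P.~Baroni, M.~Colombo and G.~Mingione, Regularity for general functionals with double phase, \emph{Calc. Var. Partial Differential Equations} 57 (2018), Paper No.~62.

\bibitem{BBM} J.~Bourgain, H.~Brezis and P.~Mironescu, Another look at Sobolev spaces, in \emph{Optimal Control and Partial Differential Equations}, IOS Press, Amsterdam, 2001, 439--455.

\bibitem{Dai} F.~Dai, L.~Grafakos, Z.~Pan, D.~Yang, W.~Yuan and Y.~Zhang, The Bourgain--Brezis--Mironescu formula on ball Banach function spaces, \emph{Math. Ann.} 388 (2024), 1691--1768.

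\bibitem{DiB} E.~DiBenedetto, Harnack estimates in certain function classes, \emph{Atti Sem. Mat. Fis. Univ. Modena} 37 (1989), 173--182.

\bibitem{DGV} E.~DiBenedetto, U.~Gianazza and V.~Vespri, Local clustering of the non-zero set of functions in $W^{1,1}(E)$, \emph{Atti Accad. Naz. Lincei Rend. Lincei Mat. Appl.} 17 (2006), 223--225.

\bibitem{Die} L.~Diening, Maximal function on Musielak--Orlicz spaces and generalized Lebesgue spaces, \emph{Bull. Sci. Math.} 129 (2005), 657--700.

\bibitem{DH} L.~Diening and P.~H\"ast\"o, Variable exponent trace spaces, \emph{Studia Math.} 183 (2007), 127--141.

\bibitem{EG} L.~C.~Evans and R.~F.~Gariepy, \emph{Measure Theory and Fine Properties of Functions}, CRC Press, Boca Raton, 1992.

\bibitem{FKS} E.~Fabes, C.~Kenig and R.~Serapioni, The local regularity of solutions of degenerate elliptic equations, \emph{Comm. Partial Differential Equations} 7 (1982), 77--116.

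\bibitem{FHR} R.~Ferreira, P.~H\"ast\"o and A.~M.~Ribeiro, Characterization of generalized Orlicz spaces, \emph{Commun. Contemp. Math.} 22 (2020), 1850079.

\bibitem{Giu} E.~Giusti, \emph{Direct Methods in the Calculus of Variations}, World Scientific, River Edge, 2003.

\bibitem{Gri} A.~Grigor'yan, The heat equation on noncompact Riemannian manifolds, \emph{Mat. Sb.} 182 (1991), 55--87.

\bibitem{Haj} P.~Haj\l asz, Sobolev spaces on an arbitrary metric space, \emph{Potential Anal.} 5 (1996), 403--415.

\bibitem{HH} P.~Harjulehto and P.~H\"ast\"o, \emph{Orlicz Spaces and Generalized Orlicz Spaces}, Lecture Notes in Math. 2236, Springer, Cham, 2019.

\bibitem{HHL} P.~Harjulehto, P.~H\"ast\"o and M.~Lee, H\"older continuity of $\omega$-minimizers of functionals with generalized Orlicz growth, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) 22 (2021), 549--582.

\bibitem{HHT} P.~Harjulehto, P.~H\"ast\"o and O.~Toivanen, H\"older regularity of quasiminimizers under generalized growth conditions, \emph{Calc. Var. Partial Differential Equations} 56 (2017), Paper No.~22.

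\bibitem{HO} P.~H\"ast\"o and J.~Ok, Optimal approximation results for non-standard growth functionals in the super-dimensional case, arXiv:2611.15428.

\bibitem{HR} P.~H\"ast\"o and A.~M.~Ribeiro, Characterization of the variable exponent Sobolev norm without derivatives, \emph{Commun. Contemp. Math.} 19 (2017), 1650022.

\bibitem{HKM} J.~Heinonen, T.~Kilpel\"ainen and O.~Martio, \emph{Nonlinear Potential Theory of Degenerate Elliptic Equations}, Oxford University Press, New York, 1993.

\bibitem{KZ} S.~Keith and X.~Zhong, The Poincar\'e inequality is an open ended condition, \emph{Ann. of Math.} (2) 167 (2008), 575--599.

\bibitem{KLVZ} J.~Kinnunen, J.~Lehrb\"ack, A.~V.~V\"ah\"akangas and X.~Zhong, Maximal function estimates and self-improvement results for Poincar\'e inequalities, \emph{Manuscripta Math.} 158 (2019), 119--147.

\bibitem{KS} J.~Kinnunen and N.~Shanmugalingam, Regularity of quasi-minimizers on metric spaces, \emph{Manuscripta Math.} 105 (2001), 401--423.

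\bibitem{Ler} A.~K.~Lerner, Some remarks on the Hardy--Littlewood maximal function on variable $L^p$ spaces, \emph{Math. Z.} 251 (2005), 509--521.

\bibitem{NT} T.-N.~Nguyen and M.-P.~Tran, Revisiting multi-phase variational problems: A Muckenhoupt weight approach, arXiv:2606.25958.

\bibitem{SC} L.~Saloff-Coste, A note on Poincar\'e, Sobolev, and Harnack inequalities, \emph{Internat. Math. Res. Notices} 1992, no.~2, 27--38.

\bibitem{YYY} S.~Yang, D.~Yang and W.~Yuan, New characterizations of Musielak--Orlicz--Sobolev spaces via sharp ball averaging functions, arXiv:1809.00284.

\end{thebibliography}

\end{document}
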